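# Online Balanced Repartitioning with Many Clusters

Claude

*Autonomous unpublished manuscript*

### Competitive Ratios Polynomial in the Cluster Size

**Abstract.** We study online balanced repartitioning without resource augmentation. Here $n=k\ell$ nodes are kept in $\ell$ clusters of exactly $k$ nodes, and an algorithm pays for requests between clusters and for migrating nodes. The known deterministic upper bounds on the competitive ratio are $O(k^2\ell^2)$ and $2^{O(k)}\ell$, against a lower bound of $\Omega(k\ell)$.

We give deterministic algorithms with ratios $O(k^6\ell)$ and $O(k^3\ell\log^5 n)$, so the ratio is simultaneously linear in $\ell$ and polynomial in $k$. It is not $O(k\ell)$: for $\operatorname{polylog} n\le k\le\ell$, we prove a lower bound of $k^2\ell/\operatorname{polylog} n$. We also obtain a deterministic ratio of $O(n^{11/6}\log n)$ for all $k$ and $\ell$.

Our starting point is the red–blue division that Brinkop, Fischer and Jansen introduced for robust scheduling on uniform machines.

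## 1 Introduction

This paper concerns the *online* version of balanced graph partitioning. Pairs of nodes communicate over time, and an algorithm migrates nodes between clusters of fixed size to keep communicating nodes together. The problem is due to Avin, Loukas, Pacut and Schmid [1].

Its main application lies in data centres, where nodes are virtual machines and clusters are servers. There are typically far more servers than virtual machines per server [4], which makes $\ell\ge k$ the case of greatest interest.

Formally, we have a set $V$ of $n=k\ell$ nodes, with $k,\ell\ge2$. A *configuration* is a map $x\colon V\to\{1,\dots,\ell\}$ that assigns exactly $k$ nodes to each cluster. Starting from a given configuration $x_0$, the algorithm receives requests $\{u,v\}$ one at a time. In configuration $x$, it pays $1$ if $x(u)\ne x(v)$. It may then move to any configuration $y$ at cost $\operatorname{dist}(x,y)=|\{v:x(v)\neq y(v)\}|$. It is *$c$-competitive* if its cost is at most $c\cdot\mathrm{OPT}+f(k,\ell)$ for some function $f$, where $\mathrm{OPT}$ is the optimal offline cost.

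*Related work.* Avin et al. [1, 2] gave an $O(k^2\ell^2)$-competitive algorithm, which keeps each connected component of the requests in one cluster for as long as possible. Pacut, Parham and Schmid [14] proved a deterministic lower bound of $\Omega(k\ell)$ for $k\ge3$. They matched it in the *learning variant*, where one configuration serves all requests for free. Bienkowski et al. [4] made the dependence on $\ell$ linear for general inputs, using Graver bases, with ratio $2^{O(k)}\ell$. For $\ell=2$, Bienkowski and Schmid [5] gave a randomized $\tilde O(n^{7/4})$-competitive algorithm.

More is known if the online algorithm has clusters of size $(1+\varepsilon)k$ for a fixed $\varepsilon>0$. Rajaraman and Wasim [15] then achieve $O(n\log n)$, and Henzinger et al. [12] give tight bounds for the learning variant. Without augmentation, it has remained open whether a ratio of $\operatorname{poly}(k)\cdot\ell$ is possible, and whether $\Omega(k\ell)$ is tight.

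### 1.1 Our contributions

Our main contribution answers the first question.

**Theorem 1.** *There is a deterministic $O(k^6\ell)$-competitive algorithm.*

At the price of logarithmic factors, the exponent can be halved.

**Theorem 2.** *There is a deterministic $O(k^3\ell\log^5 n)$-competitive algorithm.*

The next bound also covers large clusters.

**Theorem 3.** *For all $k$ and $\ell$, there is a deterministic $O(n^{11/6}\log n)$-competitive algorithm.*

The second question has a negative answer.

**Theorem 4.** *If $n$ is sufficiently large and $\log^{17}n\le k\le\ell$, every deterministic algorithm has competitive ratio $\Omega(k^2\ell/\log^{33}n)$.*

Theorems 2 and 4 still differ by a factor of $k\operatorname{polylog} n$. Like those of [1, 4], our algorithms do not run in polynomial time.

The idea behind Theorem 1 comes from Brinkop, Fischer and Jansen [7]. They colour a machine *blue* if its capacity exceeds a threshold and *red* otherwise. Blue machines enter their integer linear program (ILP) only through a reserved amount of space, which is updated lazily. Red machines are modelled exactly, and ILP sensitivity bounds the migration.

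We instead colour the *types of merges* that components can undergo. A type is blue if it can still occur very often, and we reserve room for many such merges in advance. A red merge is repaired by sensitivity. This may cost $2^{O(k)}$, but red merges are rare. We use the idea of [7], but none of its theorems.

For Theorems 2 and 3, we add a distribution over configurations that tracks the optimum and tells us which merges to prepare for.

*Organization of this paper.* Section 2 provides the common tools. Sections 3 and 4 prove Theorems 1 and 2, and Section 5 lists open questions. Theorems 3 and 4 are proved in Appendices A and B.

## 2 Preliminaries

### 2.1 Notation

Let $\lambda=\lceil\log_2n\rceil$, and let $e_a$ be the $a$-th unit vector. A configuration *splits* a set of nodes if it is not constant on that set. It *respects* a partition if it splits none of its classes. If all classes of $Q$ have size at most $k$, the *profile* $\operatorname{prof}(Q)\in\mathbb N_0^k$ counts the classes of each size.

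Our deterministic algorithms divide the input into periods. Within a period, they respect the partition $Q$ into connected components of that period's requests. A request that joins two classes of $Q$ is a *merge*. A period contains fewer than $n$ merges, and all other requests are free.

### 2.2 Plans

A *gate* $g$ is a multiset of at least two positive integers $a_1,\dots,a_j$, its *inputs*, whose sum $a$ is at most $k$. We put $\Delta(g)=e_{a_1}+\dots+e_{a_j}-e_a$.

**Definition 5 (Plans and Wirings).** A *plan* for $Q$ is a multiset $M$ of gates with
$$\operatorname{prof}(Q)-\sum_{g\in M}\Delta(g)=\ell e_k .$$
The *supplies* of size $a$ are the classes of size $a$ and the gates with sum $a$. The *slots* of size $a$ are the gate inputs equal to $a$ and, if $a=k$, the $\ell$ clusters. A *wiring* is a size-preserving bijection from supplies to slots.

If some configuration respects $Q$, then $Q$ has a plan, even one with only two-input gates: join the classes within each cluster one by one. We also need the converse, together with a bound on migration.

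**Lemma 6 (Following a Plan).** *Every plan $M$ for $Q$ has a wiring, and every wiring defines a configuration respecting $Q$. Given this wiring and a plan $M'$ for $Q'$, one can move to a wiring of $M'$ at cost at most*
$$|\{v:\text{the classes of }v\text{ in }Q\text{ and }Q'\text{ differ}\}|+k\,|M\setminus M'| .$$

*Proof.* The plan equation says that there are equally many supplies and slots of each size, so a wiring exists. Send each class along its wire, and whenever it enters a gate, continue along the wire of that gate. Sizes strictly increase, so the class reaches a cluster. By induction on $a$, each supply of size $a$ carries exactly $a$ nodes. Thus every cluster receives $k$ nodes.

For the second claim, keep all wires whose two ends still exist, and complete them to a wiring of $M'$. A node stays in its cluster unless its class has changed or its path used a deleted gate. Each gate carries at most $k$ nodes. ∎

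### 2.3 Weights, epochs and stages

The tools of this subsection are not needed for Theorem 1. They adapt multiplicative weights for a moving expert [13, 6].

Initially, $x_0$ has weight $1$ and all other configurations have weight $0$. On each request, all configurations $x$ that split it simultaneously give up their weight. Half of it is discarded. The other half is divided equally among $x$ and the configurations obtained from $x$ by swapping two nodes, which makes at most $n^2/2$ recipients. Let $W$ denote the total weight.

**Lemma 7 (Tracking the Optimum).** $W\ge n^{-2\,\mathrm{OPT}}$.

*Proof.* Let $o$ be the current configuration of an optimal solution. We define a follower $z$ that starts at $x_0$, and call it *hit* when it splits a request.

If $z$ is hit and $z=o$, it stays, and the optimum pays $1$. If $z$ is hit and $z\ne o$, choose $v$ with $z(v)\neq o(v)$. As cluster sizes are equal, there is a $v'$ with $z(v')=o(v)\ne o(v')$. The follower swaps $v$ and $v'$, which reduces $\operatorname{dist}(z,o)$. This distance grows only through migrations of the optimum, so there are at most $\mathrm{OPT}$ hits.

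At a hit, at least an $n^{-2}$ fraction of the weight at $z$ reaches its new position. At other times, the weight at $z$ does not decrease. ∎

We note in passing that this already gives a randomized bound.

**Corollary 8.** *There is a randomized $O(n\log n)$-competitive algorithm against an oblivious adversary.*

*Proof.* Let $\mu,\mu'$ be the normalized weights before and after a request, let $S$ be the set of configurations splitting it, and let $p=\mu(S)$. Outside $S$ we have $\mu'\ge\mu$. If the algorithm is in $S$, it resamples from $(\mu'-\mu\mathbf 1_{\bar S})/p$, and otherwise it stays. This turns the distribution $\mu$ into $\mu'$ at expected cost at most $(n+1)p$. As $W$ is multiplied by $1-p/2$, Lemma 7 gives $\sum p\le4\,\mathrm{OPT}\ln n$. ∎

An *epoch* is a period that begins by freezing the normalized weights as a distribution $\mu$. It ends as soon as $\Pr_{x\sim\mu}[x\text{ respects }Q]<1/2$.

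**Lemma 9 (Counting Epochs).** *An algorithm that pays at most $C$ per epoch is $O(C\log n)$-competitive.*

*Proof.* The weight update is linear and never increases the total. Any weight that starts the epoch at a configuration not respecting the final $Q$ is halved at least once. A completed epoch therefore multiplies $W$ by at most $3/4$. By Lemma 7, only $O(\mathrm{OPT}\log n)$ epochs are completed. ∎

We divide epochs into *stages*. In a stage that starts with components $P$, let $\nu$ be $\mu$ conditioned on respecting $P$. For a parameter $\delta$, a coarsening $Q$ of $P$ is *likely* if
$$\Pr_{x\sim\nu}[x\text{ respects }Q]\ge1-\delta .$$
A stage that ends with an unlikely $Q$ reduces the $\mu$-probability of respecting the components by a factor of $1-\delta$. Hence an epoch has $O(1/\delta)$ such stages.

## 3 Construction of the Red–Blue Algorithm

In this section we prove Theorem 1. As in [1], the periods are *phases*, and a phase ends when no configuration respects $Q$. The optimum pays at least $1$ in each completed phase, since it must either move or split a request. It therefore suffices to pay $O(k^5n)$ per phase.

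The *type* of a merge of classes of sizes $a$ and $b$ is the gate $\{a,b\}$. There are $d\le k^2$ types. Let $A$ be the $k\times d$ matrix whose columns are their vectors $\Delta(g)$. For a parameter $\tau\in\mathbb N_0^d$, consider the ILP
$$\mathcal F(\tau)=\{M\in\mathbb Z^d: AM=ne_1-\ell e_k,\ M\ge\tau\}.$$

Let $m\in\mathbb N_0^d$ count the merges of each type in the phase so far. Then $\operatorname{prof}(Q)=ne_1-Am$, so $M\in\mathcal F(m)$ exactly when $M-m$ is a plan for $Q$. In particular, $\mathcal F(m)\neq\emptyset$ while the phase lasts.

The algorithm maintains some $M\in\mathcal F(m)$ and a wiring of $M-m$. By Lemma 6, a merge at which $M$ is replaced by $M'$ causes migration at most
$$\min\{n,\ 2k+k\|M-M'\|_1\}.\tag{1}$$
Service costs and the terms $2k$ add up to $O(kn)$ per phase, so only changes of $M$ remain to be bounded. Put
$$G=d\,3^k\qquad\text{and}\qquad n_0=2kd^3G^2=2^{O(k)}.$$

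### 3.1 Case 1: $n<n_0$

Call $M\in\mathcal F(m)$ *low in $g$* if fewer than $|\mathcal F(m)|/d$ vectors $M'\in\mathcal F(m)$ satisfy $M'_g\le M_g$. Applying this to the low vector with the largest $M_g$ shows that fewer than $|\mathcal F(m)|/d$ vectors are low in $g$. Some $M$ is therefore low in no type.

We choose such an $M$ and keep it until $m_g>M_g$ for some $g$. By then, at least a $1/d$ fraction of the solutions has disappeared, and we choose again. The entries of a solution sum to $n-\ell$, so $|\mathcal F(0)|\le n^d$. Hence there are at most $1+d^2\ln n=O(k^5)$ choices, each of cost at most $n$.

### 3.2 Case 2: $n\ge n_0$

Here the factor $\ln n$ is too large, and we turn to sensitivity.

**Lemma 10 (Proximity and Sensitivity).** *Let $M\in\mathcal F(\tau)$.*

1. *For every real $z\ge\tau$ with $Az=AM$, some $M'\in\mathcal F(\tau)$ has $\|M'-z\|_\infty\le G$.*
2. *If $\mathcal F(\tau+e_g)\ne\emptyset$, it contains some $M'$ with $\|M'-M\|_\infty\le G$.*

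*Proof.* We use the standard decomposition underlying the theorems of Cook et al. [8]. Every real $y\in\ker A$ can be written as $\sum_{i\le d}\alpha_ic_i$ with $\alpha_i\ge0$. Here each $c_i\in\ker A$ is integral, each of its non-zero entries has the sign of the corresponding entry of $y$, and $\|c_i\|_\infty$ is at most the largest absolute subdeterminant of $A$. Our columns have length at most $\sqrt5$, so Hadamard's inequality gives $\|c_i\|_\infty\le3^k$.

For 1, decompose $z-M$ and take $M'=M+\sum\lfloor\alpha_i\rfloor c_i$. This vector lies coordinatewise between $M$ and $z$, and within $G$ of $z$.

For 2, we may assume $M_g=\tau_g$. Decompose $M''-M$ for some $M''\in\mathcal F(\tau+e_g)$. Consider the $c_i$ with $\alpha_i\ge1$ and the integral remainder $\sum(\alpha_i-\lfloor\alpha_i\rfloor)c_i$. One of these vectors is positive in coordinate $g$. Adding it to $M$ gives a solution between $M$ and $M''$ with the required properties. ∎

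Define the *capacity* of a type as
$$r_g=\max\{M_g-m_g:M\in\mathcal F(m)\}.$$
Since $\mathcal F(m)$ shrinks, $m_g+r_g$ never increases. In particular, each merge of type $g$ reduces $r_g$ by at least $1$. Our threshold is
$$\beta=\frac{n}{kd^2G}\ge2dG .$$

A *recolouring* records the current values $m^0$ and $r^0$. It colours $g$ *blue* if $r^0_g>\beta$ and *red* otherwise. We recolour at the start of the phase and whenever the following invariant is violated.

**Invariant 3.1 (Colouring Invariant).** Every blue type has $r_g\ge(1-\frac1{4d})r_g^0$.

Blue types receive a fixed reserve, whereas red types are tracked exactly:
$$\tau_g=\begin{cases}m^0_g+\lceil r^0_g/(4d)\rceil&\text{if $g$ is blue,}\\ m_g&\text{if $g$ is red.}\end{cases}$$

**Lemma 11 (Feasibility of the Reserve).** *Under Invariant 3.1, we have $\tau\ge m$ and $\mathcal F(\tau)\ne\emptyset$.*

*Proof.* For blue $g$ we have $m_g-m_g^0\le r_g^0-r_g\le r_g^0/(4d)$, so $\tau\ge m$.

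For each type, take a solution in $\mathcal F(m)$ attaining its capacity, and let $z$ be the average of these $d$ solutions. Then $z_g\ge m_g+r_g/d$ for all $g$. Lemma 10 gives an $M\in\mathcal F(m)$ such that, for blue $g$,
$$M_g\ge m_g^0+\frac{3r^0_g}{4d}-G\ge m_g^0+\frac{r_g^0}{4d}.$$
The last step uses $r_g^0>2dG$. By integrality, $M\ge\tau$. ∎

The algorithm maintains $M\in\mathcal F(\tau)$. After a merge that does not end the phase, it does the following.

1. If Invariant 3.1 is violated, it recolours and takes any $M\in\mathcal F(\tau)$.
2. Otherwise, if the merge is blue, then $\tau$ is unchanged and it keeps $M$.
3. Otherwise, one entry of $\tau$ has grown by $1$, and it updates $M$ by Lemma 10.

Lemma 11 shows that these steps are possible.

Capacities are at most $n$. Each type thus triggers at most $1+4d\ln(n/\beta)=O(dk)$ recolourings before it turns red, and it then stays red. Recolourings cost $O(d^2kn)=O(k^5n)$ in total.

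Each type is merged at most $\beta$ times while red. By (1), all changes of $M$ in Step 3 together cost at most $d\beta\cdot kdG=n$.

### 3.3 Combining both cases

The algorithm knows $k$ and $\ell$, and so it knows which case applies. In either case a phase costs $O(k^5n)=O(k^6\ell)$. This proves Theorem 1. ∎

## 4 Getting Down to a Cubic Dependence

We now work with epochs and stages. Put
$$s=6k\lceil\log_2k\rceil\qquad\text{and}\qquad\delta=\frac1{33\,sk\lambda^3}.$$
A stage ends when $Q$ becomes unlikely or the epoch ends. We show that, after one arbitrary move at the start of a stage, each merge within it needs only $3sk$ migrations.

### 4.1 Regions and trades

Fix a stage. Join two nodes if $x\sim\nu$ separates them with probability at most $\delta$, and call the connected components of this graph *regions*. Every likely partition refines the regions.

A connected set of $k+1$ nodes would be unsplit with probability at least $1-k\delta>0$, which is impossible. Hence a region has at most $k$ nodes, and it is split with probability at most $(k-1)\delta$.

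A *pattern* $\pi$ is a partition of one region into at least two parts. The sizes of its parts form a gate, whose vector we write as $\Delta(\pi)$. The *patterns of $x$* are those that $x$ induces on the regions it splits. A pattern is *compatible* with a likely $Q$ if each part is a union of classes of $Q$. If $x$ respects $Q$, all its patterns are compatible with $Q$.

**Definition 12 (Trades and Protection).** A *trade* for $\pi$ is a pair $(N,N')$ of sets of at most $s$ patterns each, such that the patterns of $N'$ lie in distinct regions and
$$\Delta(\pi)+\sum_{\rho\in N}\Delta(\rho)=\sum_{\rho\in N'}\Delta(\rho).$$
It is *available* for $Q$ in a set $\Pi$ of regions if all patterns of $N'$ lie in $\Pi$ and are compatible with $Q$. The set $\Pi$ *protects* $\pi$ if, for every likely $Q$, some trade for $\pi$ is available in $\Pi$.

Informally, a trade lets us cut the regions of $N'$ instead of making the cut $\pi$. A superset of a protecting set also protects.

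A *$\theta$-random set* contains each region independently with probability $\theta$. A pattern is *$\theta$-bad* if such a set protects it with probability less than $1/2$. The next proof ends with the subset-sum pigeonhole argument of Eisenbrand and Shmonin [10].

**Lemma 13 (Few Bad Patterns).** *Let $h\ge1$ be an integer with $0<h\theta\le1/2$, and let $Y$ be the set of configurations having at least $h$ patterns that are $\theta$-bad. Then $\nu(Y)\le4sk\delta/(h\theta)$.*

*Proof.* Let $\Pi$ be $\theta$-random. For $x\in Y$, fix bad patterns $\pi_1,\dots,\pi_h$ of $x$, in regions $R_1,\dots,R_h$. Let $E_i$ be the event that $R_i\in\Pi$ and that $\Pi\setminus\{R_i\}$ does not protect $\pi_i$.

These two conditions are independent, so $\Pr[E_i]\ge\theta/2$. Moreover, $\Pr[E_i\cap E_j]\le\theta^2$ for $i\neq j$. Therefore
$$\Pr\Big[\bigcup_iE_i\Big]\ge\frac{h\theta}2-\frac{h^2\theta^2}2\ge\frac{h\theta}4 .$$

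By averaging, we can fix $\Pi$ and a set $Y'\subseteq Y$ with $\nu(Y')\ge\nu(Y)h\theta/4$ such that the following holds. Each $x\in Y'$ has a pattern $\pi_x$ in a region $R_x\in\Pi$, and there is a likely $Q_x$ for which no trade for $\pi_x$ is available in $\Pi\setminus\{R_x\}$.

Suppose that $\nu(Y')>sk\delta$. Choose $x_1,\dots,x_s\in Y'$ in turn so that, for all $i<j$, the configuration $x_j$ respects $Q_{x_i}$ and does not split $R_{x_i}$. This is possible because each choice excludes probability at most $\delta+(k-1)\delta=k\delta$. The regions $R_{x_i}$ are distinct, since $x_j$ splits $R_{x_j}$.

Every subset sum of the vectors $\Delta(\pi_{x_i})$ has entries in $[-s,sk]$. The number of possible sums is therefore at most
$$(s(k+1)+1)^k<(8k^3)^k\le k^{6k}\le2^s .$$
Thus two different index sets $I,I'$ have the same sum. Remove their common elements, and assume without loss of generality that the least remaining index $i$ lies in $I$.

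The patterns indexed by $I\setminus\{i\}$ and by $I'$ form a trade for $\pi_{x_i}$. All indices in $I'$ exceed $i$, so this trade is available for $Q_{x_i}$ in $\Pi\setminus\{R_{x_i}\}$. This is a contradiction. Hence $\nu(Y')\le sk\delta$, which gives the claim. ∎

**Lemma 14 (Private Reserves).** *There is a configuration $x$ whose patterns $\pi$ are protected by pairwise disjoint sets $\Pi_\pi$ of regions.*

*Proof.* Put $\theta_i=2^{-i}/(4\lambda^2)$ for $0\le i\le\lambda$, and apply Lemma 13 with $\theta=\theta_i$ and $h=2^i$. The resulting probabilities sum to at most $16(\lambda+1)\lambda^2sk\delta<1$. So there is an $x$ that has, for every $i$, fewer than $2^i$ patterns that are $\theta_i$-bad. In particular, none of its patterns is $\theta_0$-bad.

For a pattern $\pi$ of $x$, let $\theta(\pi)$ be the smallest $\theta_i$ for which $\pi$ is not bad. At most $2^{i+1}$ patterns have $\theta(\pi)=\theta_i$. For $i<\lambda$ this holds because they are $\theta_{i+1}$-bad, and for $i=\lambda$ because $x$ has at most $n/2$ patterns. Consequently,
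$$\sum_\pi\lambda\,\theta(\pi)\le\frac{2\lambda(\lambda+1)}{4\lambda^2}\le1 .$$

Assign each region independently to at most one set, choosing $\Pi_\pi$ with probability $\lambda\theta(\pi)$. Then $\Pi_\pi$ stochastically dominates a union of $\lambda$ independent $\theta(\pi)$-random sets. It therefore fails to protect $\pi$ with probability at most $2^{-\lambda}\le1/n$. A union bound over the at most $n/2$ patterns finishes the proof. ∎

### 4.2 The algorithm

At the start of a stage, choose $x$ and the sets $\Pi_\pi$ as in Lemma 14. They can be found deterministically by exhaustive search. Let $X$ be the partition into regions, refined by the patterns of $x$. Since $x$ respects $X$, there is a plan $M_X$ for $X$.

**Invariant 4.1 (Trade Invariant).** For each pattern $\pi$ of $x$, we hold a trade $(N_\pi,N'_\pi)$ that is available in $\Pi_\pi$ for the current $Q$.

Let $Z$ be the partition into regions, refined by the patterns in all the sets $N'_\pi$. These patterns lie in distinct regions and are compatible with $Q$, so $Z$ is a coarsening of $Q$. Adding up the trade equations gives
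$$\operatorname{prof}(Z)-\sum_\pi\sum_{\rho\in N_\pi}\Delta(\rho)=\operatorname{prof}(X).$$
Hence $M_X$, together with the gates of all the sets $N_\pi$, is a plan for $Z$. The algorithm maintains a wiring of this plan. Its configuration respects $Z$, and therefore $Q$.

*Proof of Theorem 2.* Consider a merge after which $Q$ is still likely. It takes place inside one region, so it invalidates at most one trade. That trade can be replaced, because its set $\Pi_\pi$ protects $\pi$. The replacement changes $Z$ in at most $2s$ regions and deletes at most $s$ gates. By Lemma 6, it costs at most $3sk$.

An epoch has $O(1/\delta)$ stages, each starting with a move of cost at most $n$. Its total cost is $O(n/\delta+nsk)=O(nk^2\log^4n)$. Lemma 9 gives the ratio $O(k^3\ell\log^5n)$. ∎

## 5 Conclusion

We have shown that online balanced repartitioning has a deterministic competitive ratio of $\operatorname{poly}(k)\cdot\ell$ without augmentation, and that this polynomial cannot be linear. The red–blue division of [7] makes an exponential sensitivity bound affordable by confining it to merge types that are almost exhausted.

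Three questions remain. First, for $k\le\ell\le k^{O(1)}$, what is the right exponent of $k$ between $2$ and $3$? Second, as a function of $n$ alone, our bounds place the worst ratio between $n^{3/2-o(1)}$ and $n^{11/6+o(1)}$, and this gap is also open. Third, can comparable ratios be achieved in polynomial time?

## References

1. C. Avin, A. Loukas, M. Pacut, S. Schmid. Online balanced repartitioning. *DISC*, 2016.
2. C. Avin, M. Bienkowski, A. Loukas, M. Pacut, S. Schmid. Dynamic balanced graph partitioning. *SIAM J. Discrete Math.* 34(3), 2020.
3. S. Berndt, K. Jansen, A. Lassota. Tightness of sensitivity and proximity bounds for integer linear programs. *SOFSEM*, 2021.
4. M. Bienkowski, M. Böhm, M. Koutecký, T. Rothvoß, J. Sgall, P. Veselý. Improved analysis of online balanced clustering. *WAOA*, 2021. arXiv:2107.00145.
5. M. Bienkowski, S. Schmid. An improved subquadratic bound for online bisection. arXiv:2305.01420. Preliminary version in *STACS*, 2024.
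6. A. Blum, C. Burch. On-line learning and the metrical task system problem. *Machine Learning* 39, 2000.
7. H. Brinkop, D. Fischer, K. Jansen. Robust scheduling on uniform machines. arXiv preprint, August 2025.
8. W. Cook, A. M. H. Gerards, A. Schrijver, É. Tardos. Sensitivity theorems in integer linear programming. *Math. Program.* 34, 1986.
9. M. A. Deppert, D. Fischer, C. Mathwieser, J. Verschae. An exponential lower bound on the migration factor for online makespan scheduling. arXiv:2612.11324.
10. F. Eisenbrand, G. Shmonin. Carathéodory bounds for integer cones. *Oper. Res. Lett.* 34, 2006.
11. M. R. Garey, D. S. Johnson. *Computers and Intractability*. Freeman, 1979.
12. M. Henzinger, S. Neumann, H. Räcke, S. Schmid. Tight bounds for online graph partitioning. *SODA*, 2021.
13. M. Herbster, M. K. Warmuth. Tracking the best expert. *Machine Learning* 32, 1998.
14. M. Pacut, M. Parham, S. Schmid. Optimal online balanced graph partitioning. *INFOCOM*, 2021.
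15. R. Rajaraman, O. Wasim. Improved bounds for online balanced graph re-partitioning. *ESA*, 2022.
16. D. D. Sleator, R. E. Tarjan. Amortized efficiency of list update and paging rules. *Commun. ACM* 28(2), 1985.

## A A Subquadratic Algorithm for All Cluster Sizes

To prove Theorem 3, we colour the components themselves. Red components are handled through their sizes, while blue ones receive a reserve of red components in their cluster. For two clusters, reserves of small components also appear in [5].

Put $t=\lceil n^{1/6}\rceil$ and $\delta=1/(24t^5)$. Fix a stage with initial partition $P$, and call its classes *pieces*. A likely $Q$ is *admissible* if it arises from $P$ by at most $t$ merges, each of whose smaller class has size at most $t$.

**Lemma 15 (A Robust Configuration).** *There is a configuration $x$ such that every admissible $Q$ is respected by a configuration within distance $8t^4$ of $x$.*

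*Proof.* Call a set *firm* if it is split with $\nu$-probability at most $\delta$. Every subset of a class of an admissible partition is firm. For $b\le\min\{a,t\}$, a *gadget of type $(a,b)$* is a firm set $A\cup B$, where $A$ and $B$ are disjoint unions of pieces with $|A|=a$ and $|B|=b$.

*Colouring.* We select disjoint sets called *sites*. First take every piece larger than $t^2$. Then add gadgets greedily for as long as possible, taking at most $3t$ of each type. At most $n/t^2\le t^4$ sites are larger than $t^2$, and there are at most $t^2\cdot t\cdot3t$ others. So there are at most $4t^4$ sites. Pieces inside sites are *blue*, and all other pieces are *red*.

Two sites $S,S'$ are adjacent if there are intersecting firm sets $F,F'$ that meet $S$ and $S'$, respectively. In that case $S\cup S'$ is split with probability at most $4\delta$. Call the connected components of this adjacency relation *groups*.

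A red piece *belongs* to a group if it lies in a firm set that meets a site of the group. It belongs to at most one group. Likewise, a firm set meets the sites of at most one group.

*Choosing $x$.* For a group $\Gamma$ and a size $b$, count the red pieces of size $b$ in those classes of $Q$ that meet a site of $\Gamma$. Let $Q_{\Gamma,b}$ maximize this count over admissible $Q$. Call $(\Gamma,b)$ *relevant* if the maximum is positive.

If $\Gamma$ has $r_\Gamma$ relevant sizes, at least $r_\Gamma^2/2$ nodes lie in pieces belonging to it. Thus $\sum r_\Gamma^2\le2n$, and Cauchy–Schwarz gives $\sum r_\Gamma\le\sqrt{2n\cdot4t^4}\le3t^5$.

We require that $x$ keeps each group in one cluster and respects all relevant $Q_{\Gamma,b}$. Take a union bound over the sites, the edges of a spanning forest of the groups, and these partitions. The requirement fails with probability at most $(4t^4+16t^4+3t^5)\delta<1$, so such an $x$ exists.

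Now let $Q$ be admissible. At most $2t$ pieces take part in its merges.

*Classes containing a blue piece.* The blue pieces of such a class already share a cluster, which we call the *destination* of its red pieces. Because $x$ respects the partitions $Q_{\Gamma,b}$, each cluster holds at least as many red pieces of size $b$ as are destined for it. Here we use that no red piece belongs to two groups.

A misplaced piece can therefore be swapped with a red piece of equal size that lies in its destination but is not destined for it. At most $2t$ swaps, each of cost at most $2t^2$, bring all these classes together.

*Entirely red classes.* Process the merges within these classes in order. When $A$ and $B$ are merged, each of them already lies in one cluster. The set $A\cup B$ is a gadget disjoint from all sites, so $3t$ gadgets of its type were selected.

At most $2t$ of these contain a piece that takes part in a merge, and fewer than $t$ have been used before. Take a remaining one, $A'\cup B'$, which still lies in one cluster. Swap $A$ with $A'$ and $B$ with $B'$. This brings $A\cup B$ together and splits no other current class. The cost is $2|A\cup B|\le2(t+1)t^2$.

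The total cost is at most $4t^3+2(t+1)t^3\le8t^4$. ∎

*Proof of Theorem 3.* At the start of a stage, choose $x$ by Lemma 15. While $Q$ is admissible, stay at a configuration that respects $Q$ and is within $8t^4$ of $x$. Each merge then causes at most $16t^4$ migrations. When $Q$ ceases to be admissible, start a new stage.

In one epoch, $O(t^5)$ stages end because $Q$ is unlikely, and at most $n/t$ end because they contain more than $t$ merges. At most $n/t$ end with a merge of two classes larger than $t$. Indeed, such a merge reduces the number of classes larger than $t$, and this number increases at most $n/t$ times.

An epoch thus costs $O(nt^5)=O(n^{11/6})$, and Lemma 9 applies. ∎

## B A Lower Bound

To prove Theorem 4, we construct a packing problem with $K$ designated pairs of items. Every packing separates one of these pairs, and changing that pair takes almost $n$ migrations. The construction uses digit encodings as in [11]. Exponential amplification in packing problems also underlies the lower bounds in [3, 9].

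Put $U=\lfloor k/(352(8\lambda^2)^8)\rfloor$. Let $K=2^L$ and $N=2^{h/2}$ be the largest powers of two not exceeding $U$ and $\ell/(20\lambda)$, respectively. The hypothesis of the theorem ensures $K\ge4$ and $N\ge2$.

### B.1 An abstract packing problem

Each *item* has a *family* and an integer *excess*. Each *bin* has a *budget* and some *places*, and each place is reserved for a particular family. A *packing* assigns the items bijectively to places of their families so that the total excess in each bin is within its budget.

- **Pair bins.** Two families consist of items $z_j^+$ of excess $j$ and items $z_j^-$ of excess $K-1-j$, respectively, for $0\le j<K$. There are $K-1$ bins with one place for each of these families and budget $K-1$.

- **Chains.** For each $0\le r<L$ and each sign $\sigma$, there is a chain of families $F_0,\dots,F_h$. Put $N_i=2^{\lfloor i/2\rfloor}$. Family $F_i$ has $N_i$ *light* items of excess $0$ and $N_i$ *heavy* items of excess $w_i$. Here $w_0=2^r$, $w_i=2$ for odd $i$, and $w_i=1$ for even $i>0$. For $i<h$, *level $i$* consists of $N_i$ bins. Each has one place for $F_i$, has $N_{i+1}/N_i$ places for $F_{i+1}$, and has budget $\max\{w_i,w_{i+1}\}$.

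- **End bins.** For each $r$, there are $N$ bins of budget $1$. Each has one place for the family $F_h$ of chain $(r,+)$ and one for that of chain $(r,-)$.

- **Special bins.** The bin $S^\sigma$ has budget $K-1$. It has one place for an item $z^\sigma_j$ and one for the family $F_0$ of each chain $(r,\sigma)$.

Each family has as many items as places. We have used at most $K+1+5LN\le\ell/2$ bins. Add *empty bins*, with no places and budget $U-1$, until there are $\ell$ bins. All budgets are smaller than $U$.

**Lemma 16 (The Index of a Packing).** *Every packing has an index $j$ such that $z_j^+\in S^+$ and $z_j^-\in S^-$. If bit $r$ of $j$ is $1$, all end bins for $r$ hold heavy items of chain $(r,+)$, and otherwise none does. For every $j$, there is a packing of index $j$ that keeps $z_i^+$ and $z_i^-$ together for all $i\ne j$.*

*Proof.* Say that a chain *fires* if its item in the special bin is light. In a bin of level $i$, a heavy item of $F_i$ forces the items of $F_{i+1}$ to be light. By induction, a firing chain has heavy items in all $F_i$-places of level $i$, and finally in all its end bins. Thus at most one of $(r,+)$ and $(r,-)$ fires.

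The chain items in the special bins therefore have total excess at least $\sum_r2^r=K-1$. The two $z$-items there have total excess at least $K(K-1)-(K-1)^2=K-1$. Since the two budgets sum to $2(K-1)$, equality holds throughout.

Hence the two $z$-items have the same index $j$, and exactly one chain fires for each $r$. The chain items in $S^-$ have total excess $j$. So $(r,+)$ fires exactly when bit $r$ of $j$ is $1$, which proves the claim about the end bins.

Conversely, given $j$, fill the special bins and the firing chains as just described. In each other chain, put light items in the $F_i$-places of level $i$ and in the end bins, and heavy items elsewhere. Put $z_i^+$ and $z_i^-$ in a common pair bin for each $i\ne j$. All budgets are met. ∎

### B.2 Realization by sizes

There are $\Lambda=2+2L(h+1)\le8\lambda^2$ families. Number them so that those with a place in $S^+$ come after those with a place in $S^-$. Family $p$ has *code*
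$$c_p=22\Lambda^7+p+4\Lambda p^2+16\Lambda^3p^3 .$$
The code of a bin is the sum of the codes of its places, which is less than $44\Lambda^8$. We define a partition $T$ of the nodes as follows.

- An item of family $p$ becomes a class of size $4(Uc_p+\text{excess})$.
- A bin gets a class of size $k-4(U\cdot\text{code}+\text{budget})-2$, called its *body*. By the choice of $U$, this size exceeds $k/2$.
- The remaining nodes form classes of size $2$, called *fillers*.

In any packing, a body and its items leave a positive even amount of room in their cluster. So every packing gives a configuration that respects $T$ and has a filler in each cluster. The empty bins alone hold at least $\ell U/2$ fillers. Put $D=NU$.

**Lemma 17 (Distant Configurations).** *Every configuration respecting $T$ induces a packing. Two such configurations with different indices have distance at least $D$.*

*Proof.* Each cluster contains exactly one body and so corresponds to a bin. Since budgets are smaller than $U$, the codes of its items sum to at most the code of the bin. The totals over all bins agree, so equality holds in each bin. It follows that the excesses are within the budgets.

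A bin has at most $\Lambda$ places, and $c_p-22\Lambda^7\le21\Lambda^6$. Hence the code of a bin determines its number of items. If this number is at most three, the code also determines $\sum p$, $\sum p^2$ and $\sum p^3$, and therefore the multiset of families.

All bins other than $S^+$ and $S^-$ thus have the correct families. Among the remaining $2(L+1)$ items, only the $L+1$ with the largest codes reach the code of $S^+$. The special bins are therefore correct as well.

Suppose that two indices differ in bit $r$. Lemma 16 gives $N$ disjoint pairs, each consisting of a body and an item, that share a cluster in one configuration but not in the other. Each pair accounts for at least $U$ nodes whose clusters differ. ∎

### B.3 The adversary

Obtain $Q_j$ from $T$ by transferring one node $u_j$ from the class $z_j^-$ to the class $z_j^+$. These two classes are then the only odd classes apart from bodies, and the room next to every body is even. A configuration respecting $Q_j$ must therefore put them in the same cluster. It then respects $T$ and has an index *different from $j$*.

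*Proof of Theorem 4.* The input consists of $R$ rounds. Let $y$ be the algorithm's configuration at the start of a round. If some configuration respecting $T$ is at distance less than $D/2$ from $y$, let $j$ be its index. Otherwise let $j=0$. By Lemma 17, every configuration respecting $Q_j$ is at distance at least $D/2$ from $y$.

The adversary repeatedly requests two nodes of a class of $Q_j$ that the algorithm currently separates. The round ends after $D$ requests, or when the algorithm respects $Q_j$. In both cases the algorithm pays at least $D/2$.

As in the lower bound for paging [16], we compare with several offline strategies. For $0\le i<K$, strategy $i$ moves to the packing of index $i$ from Lemma 16, at an initial cost of at most $n+1$. This configuration respects $Q_j$ for all $j\neq i$, so rounds with $j\ne i$ are free.

Consider a round with $j=i$. There are more than $D$ fillers, so one of them is not requested in this round. Strategy $i$ swaps it with a filler in $S^+$, and then swaps one of its nodes with $u_i$. Now this filler is the only split class of $Q_i$, and all requests of the round are free. Both swaps are undone afterwards, for a total cost of at most $12$.

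Averaging over the strategies gives $\mathrm{OPT}\le12R/K+n+1$, while the algorithm pays at least $RD/2$. Letting $R\to\infty$, the competitive ratio is at least
$$\frac{KD}{24}=\Omega\Big(\frac{k}{\lambda^{16}}\cdot\frac{k\ell}{\lambda^{17}}\Big)=\Omega\Big(\frac{k^2\ell}{\log^{33}n}\Big).\qquad∎$$
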